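\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.15in]{geometry}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\eps}{\varepsilon}

\title[A short proof of the DeBiasio--Treglown theorem]{A short proof of the DeBiasio--Treglown theorem on arbitrary orientations of Hamilton cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In 2025, DeBiasio and Treglown showed that a minimum degree of $(1+o(1))n$ forces an $n$-vertex digraph to contain each non-directed orientation of a Hamilton cycle, thereby asymptotically extending a theorem of Ghouila-Houri. Their proof rests on a Hamiltonicity theorem for robust outexpanders, which has been proved using the regularity lemma and, recently, using containers and sorting networks. We give a short, self-contained proof of their result that needs none of these tools.
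\end{abstract}

\maketitle

\section{Introduction}

\subsection{Oriented Hamilton cycles in directed graphs}
The purpose of this paper is to give a short proof of a theorem of DeBiasio and Treglown~\cite{DT} on Hamilton cycles with a prescribed orientation. Our \emph{digraphs} have no loops or parallel edges, but may contain two opposite edges. The \emph{degree} of a vertex is the sum of its indegree and outdegree, and $\delta(G)$ is the smallest degree in $G$. An \emph{oriented cycle} or \emph{oriented path} is obtained by assigning a direction to each edge of a cycle or path. It is \emph{directed} if all these directions agree. The starting point is the following classical result.

\begin{theorem}[Ghouila-Houri~\cite{GH}]\label{thm:GH}
For $n\geq 2$, every strongly connected $n$-vertex digraph of minimum degree at least $n$ has a directed Hamilton cycle.
\end{theorem}

A slightly larger minimum degree forces all the other orientations, with no assumption on connectivity.

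\begin{theorem}[DeBiasio and Treglown~\cite{DT}]\label{thm:main}
Let $\eta>0$ and let $n$ be sufficiently large in terms of $\eta$. Let $G$ be an $n$-vertex digraph with $\delta(G)\geq(1+\eta)n$ and let $C$ be an oriented cycle on $n$ vertices. Then $G$ contains a copy of $C$, unless $C$ is directed and $G$ is not strongly connected.
\end{theorem}

Two disjoint complete digraphs of equal order show that the degree condition is asymptotically best possible. Earlier results assumed a lower bound on the indegrees and outdegrees separately. H\"aggkvist and Thomason~\cite{HT95} found every orientation of a Hamilton cycle when $n$ is large and all of these are at least $n/2+n^{5/6}$. The exact thresholds for large $n$ are due to DeBiasio and Molla~\cite{DM} and to DeBiasio, K\"uhn, Molla, Osthus and Taylor~\cite{DKMOT}.

The proof in~\cite{DT} has three stages. First, by repeatedly finding and cleaning up sparse cuts, $G$ is partitioned into robust outexpanders (in the sense of~\cite{KOT}). Next, $C$ is distributed among the classes. Finally, each class is covered by paths with prescribed orientations and endpoints. The last stage is the deepest. It uses a strengthening of Taylor's theorem~\cite{Tay} on oriented Hamilton cycles in robust outexpanders, together with the fact that random subsets inherit robust expansion. Both were first proved with the regularity lemma. DeBiasio~\cite{D26} recently gave regularity-free proofs by combining graph containers with the pipelines and sorting networks of H\"aggkvist and Thomason~\cite{HT97}, leaving the first two stages unchanged.

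\subsection{The new proof}
We keep the three stages and simplify each of them.

The partition is simply one that minimizes a weighted count of the edges between classes, so there is no iteration and no cleaning. The quantity minimized is familiar from correlation clustering (see, e.g.,~\cite{VGW}).

To distribute $C$ we borrow two devices from~\cite{DT}: a long directed segment can fill the space left in the classes, and a sink can be moved from one class to another. We can afford linearly many paths in each class, so `long' need only mean longer than a constant. This removes the most delicate subcase in~\cite{DT}.

The main saving is in the last stage, where we use the degree condition in place of any theorem on robust outexpanders. Comparing outdegrees shows directly that two random sets of equal size are joined by an almost perfect matching. This embeds the paths with few faulty edges. Moreover, any two vertices have many common out-neighbors or many common in-neighbors. This lets a short path trade one vertex for another, and such trades repair the faults. Here we adapt the switching technique of B\"ottcher, Montgomery, Parczyk and Person~\cite{BMPP}, a form of absorption~\cite{RRS} that was applied to digraphs by Kathapurkar and Montgomery~\cite{KM}.

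Theorem~\ref{thm:GH} is used only when $C$ is directed. Otherwise we need just the following textbook facts (see~\cite{Hoe,JLR} for the last two).
\begin{itemize}
\item \emph{R\'edei's theorem:} every tournament has a directed Hamilton path.
\item \emph{K\H{o}nig's theorem:} in a bipartite graph, a largest matching and a smallest vertex cover have the same size.
\item \emph{Hoeffding's bound:} if $Z$ is a fixed subset and $Y$ a uniformly random $m$-element subset of an $n$-element set, then $|Y\cap Z|$ differs from $m|Z|/n$ by more than $\lambda>0$ with probability at most $2e^{-2\lambda^2/n}$.
\item \emph{Chernoff's bound:} if each of $m$ trials succeeds with probability at least $c$, whatever the earlier outcomes, then the probability of fewer than $cm/2$ successes is at most $e^{-cm/8}$.
\end{itemize}

\subsection*{Organization of the paper}
Section~\ref{sec:partition} provides the partition of $G$. In Section~\ref{sec:embed} we distribute $C$ among the classes and deduce Theorem~\ref{thm:main} from a linking theorem, which is proved in Section~\ref{sec:link}. Section~\ref{sec:conc} contains some closing remarks.

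\subsection*{Notation}
We write $[t]:=\{1,\dots,t\}$ and $|G|:=|V(G)|$, and $xy$ denotes the edge directed from $x$ to $y$. The out- and in-neighborhoods of $v$ are $N^+(v)$ and $N^-(v)$, their sizes are $d^+(v)$ and $d^-(v)$, and $d(v):=d^+(v)+d^-(v)$. For vertex sets $X$ and $Y$, let $d^\pm(v,X):=|N^\pm(v)\cap X|$ and let $e^+(X,Y)$ be the number of edges directed from $X$ to $Y$. If $X$ and $Y$ are disjoint, set $e(X,Y):=e^+(X,Y)+e^+(Y,X)$.

A \emph{segment} of an oriented path or cycle is a subpath. A \emph{source} has indegree $0$ and a \emph{sink} has outdegree $0$. A \emph{linear forest} is a vertex-disjoint union of oriented paths. Its \emph{endpoints} are the endpoints of these paths, including any isolated vertices. An \emph{embedding} is an injection that maps edges to edges, respecting directions. A \emph{copy from $x$ to $y$} of an oriented path is an embedding that sends its first vertex to $x$ and its last vertex to $y$.

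A hypothesis $a\ll b$ means that $a$ is positive and sufficiently small in terms of $b$.

\section{Partitioning into cohesive digraphs}\label{sec:partition}

Call a digraph $H$ \emph{$\eps$-cohesive} if $\delta(H)\geq(1+\eps)|H|$ and $e^+(X,Y)\geq\eps|X||Y|$ for every ordered partition $(X,Y)$ of $V(H)$.

\begin{proposition}\label{prop:partition}
Let $1/n\ll\eps<1/3$. Every $n$-vertex digraph $G$ with $\delta(G)\geq(1+3\eps)n$ has a vertex partition $\{V_1,\dots,V_t\}$ such that:
\begin{enumerate}[label=\upshape(\roman*)]
\item $|V_i|\geq\eps n$ for all $i\in[t]$;
\item $G[V_i]$ is $\eps$-cohesive for all $i\in[t]$;
\item $e(V_i,V_j)\geq\eps^2n^2$ for all distinct $i,j\in[t]$.
\end{enumerate}
\end{proposition}

\begin{proof}
Among all partitions of $V(G)$ into any number of non-empty classes, take one that minimizes
\[
\sum_{i<j}\big(e(V_i,V_j)-(1+2\eps)|V_i||V_j|\big).
\]
Neither merging two classes nor splitting a class decreases this sum. Hence
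\begin{align}
e(V_i,V_j)&\leq(1+2\eps)|V_i||V_j| &&\text{whenever $i\neq j$,}\label{eq:merge}\\
e(X,Y)&\geq(1+2\eps)|X||Y| &&\text{whenever $\{X,Y\}$ is a partition of a class.}\label{eq:split}
\end{align}
Averaging the degrees of the vertices in $V_i$ and using \eqref{eq:merge}, we get
\[
(1+3\eps)n\leq2|V_i|+(1+2\eps)(n-|V_i|)\leq(1+2\eps)n+|V_i|,
\]
which gives (i). If $j\neq i$ and $|V_i|\leq|V_j|$, the same average gives
\[
(1+3\eps)n\leq2|V_i|+(1+2\eps)(n-|V_i|-|V_j|)+\frac{e(V_i,V_j)}{|V_i|}\leq(1+2\eps)n+\frac{e(V_i,V_j)}{|V_i|},
\]
and (iii) follows. Since $e^+(Y,X)\leq|X||Y|$, inequality \eqref{eq:split} implies that $e^+(X,Y)\geq2\eps|X||Y|$. Taking $|X|=1$ in \eqref{eq:split} shows that $\delta(G[V_i])\geq(1+2\eps)(|V_i|-1)\geq(1+\eps)|V_i|$. This proves~(ii).
\end{proof}

\section{Embedding the Hamilton cycle}\label{sec:embed}

By Proposition~\ref{prop:partition}(iii), any two classes are densely joined in at least one direction. The next proposition distributes $C$ among the classes in accordance with these directions.

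\begin{proposition}\label{prop:distribute}
Let $L\geq2$ be an integer and let $1/n\ll\eps,1/L$. Let $T$ be a tournament on $[t]$, where $t\geq2$, and let $n_1,\dots,n_t\geq\eps n$ be integers with sum $n$. Every oriented cycle $C$ on $n$ vertices that is not directed has a vertex partition $\{X_1,\dots,X_t\}$ with $|X_i|=n_i$ for all $i\in[t]$ such that:
\begin{enumerate}[label=\upshape(\alph*)]
\item if $C$ has an edge from $X_i$ to $X_j$, where $i\neq j$, then $ij\in E(T)$;
\item each component of each $C[X_i]$ is either \emph{long}, that is, a path on at least $L$ vertices, or a single sink of $C$ whose two neighbors lie in long components of the same $C[X_j]$.
\end{enumerate}
\end{proposition}

Within each class we apply the following result, proved in Section~\ref{sec:link}.

\begin{theorem}[Linking theorem]\label{thm:link}
Let $1/n\ll\beta\ll\eps<1/3$ and let $H$ be an $\eps$-cohesive digraph on $n$ vertices. Let $F$ be an $n$-vertex linear forest with at most $\beta n$ components, each having either one vertex or at least $1/\beta$ vertices. Then every injection from the set of endpoints of $F$ to $V(H)$ extends to an embedding of $F$ into $H$.
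\end{theorem}

We first show how these statements combine.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We may assume that $\eta<1$ and, by Theorem~\ref{thm:GH}, that $C$ is not directed. Set $\eps:=\eta/3$ and choose $\beta$ and an integer $L$ with $1/n\ll1/L\ll\beta\ll\eps$. Let $\{V_1,\dots,V_t\}$ be given by Proposition~\ref{prop:partition}. If $t=1$, map one edge of $C$ to any edge of $G$, and apply Theorem~\ref{thm:link} to the path formed by the other edges of $C$.

If $t\geq2$, there is a tournament $T$ on $[t]$ such that $e^+(V_i,V_j)\geq\eps^2n^2/2$ for all $ij\in E(T)$. Apply Proposition~\ref{prop:distribute} with $n_i:=|V_i|$. By (b), the linear forests $C[X_i]$ together have at most $n/L$ long components and at most $n/L$ isolated vertices. Let $M$ be the digraph formed by the edges of $C$ between different classes. Its vertices are precisely the endpoints of these forests, so $|M|\leq3n/L$. By (a) and (b), each component of $M$ consists of one edge, or two edges with a common head, directed from some $X_i$ to some $X_j$ with $ij\in E(T)$.

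Embed the components of $M$ one at a time, sending vertices of $X_i$ to $V_i$. This is possible because, for $ij\in E(T)$, there are always at least $\eps^2n^2/2-3n^2/L>n$ edges from $V_i$ to $V_j$ that avoid the vertices already used, and two of these have a common head. Finally, each $C[X_i]$ has at most $2n/L\leq\beta|V_i|$ components, and $L\geq1/\beta$. So Theorem~\ref{thm:link} extends our map to an embedding of $C[X_i]$ into $G[V_i]$ for every $i\in[t]$. Together these form an embedding of $C$.
\end{proof}

For the proof of Proposition~\ref{prop:distribute} we need one lemma.

\begin{lemma}\label{lem:order}
The vertices of any $q$-vertex oriented path can be listed as $w_1,\dots,w_q$ so that every edge $w_iw_j$ satisfies $0<j-i\leq5q^{3/4}$.
\end{lemma}

\begin{proof}
Give each vertex $v$ an integer height $h(v)$ by fixing the height of one vertex and choosing $h(v)-h(u)\in\{0,1\}$ uniformly and independently for each edge $uv$. Two vertices at distance $d\geq1$ along the path have equal height with probability at most $2^{-d}\binom{d}{\lfloor d/2\rfloor}\leq d^{-1/2}$. So for some outcome the number of ordered pairs of vertices of equal height is at most $q(1+2\sum_{d=1}^qd^{-1/2})\leq5q^{3/2}$. Each height is then taken by at most $\sqrt5\,q^{3/4}$ vertices. List the vertices by increasing height, breaking ties so that all edges point forwards, which is possible as a path has no directed cycle. Every edge stays within two consecutive heights, and $2\sqrt5<5$.
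\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:distribute}]
By R\'edei's theorem we may assume that $1,2,\dots,t$ is a directed path in $T$. Set $K:=5tL$, and note that $t\leq1/\eps$.

\smallskip
\noindent\textbf{Case 1: $C$ has a directed segment on $K$ vertices.}
Extend it to a directed segment $D$ from a source $x$ of $C$ to a sink $y$ of $C$, and let $Q:=C-V(D)$. We place $Q$ first and then use $D$ to fill the \emph{vacancies}, of which $X_i$ initially has $n_i$.

If $|Q|<L$, put all of $Q$ in $X_1$. Otherwise, partition $Q$ into segments, called \emph{blocks}, each having between $L$ and $2L$ vertices. Contracting the blocks gives an oriented path, and we list the blocks as in Lemma~\ref{lem:order}. In this order, add blocks to $X_1$ until it has fewer than $5L$ vacancies, then to $X_2$, and so on. Since $|D|\geq5tL$, all blocks get placed. Every class that is filled in this way receives at least $(\eps n-5L)/(2L)>5n^{3/4}$ blocks. Hence each edge of $Q$ lies within a class or goes from some $X_i$ to $X_{i+1}$. Whatever the size of $Q$, every class still has at least $3L$ vacancies.

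Let $X_a$ and $X_b$ be the classes containing the neighbors in $Q$ of $x$ and $y$, respectively. If $Q$ is empty, set $a=b=1$. Form a directed walk in $T$ from $1,2,\dots,t$ by adding $a$ at the start if $a1\in E(T)$, and adding $b$ at the end if $tb\in E(T)$. This walk visits each $i\in[t]$ between one and three times. We can therefore cut $D$, from $x$ to $y$, into segments of at least $L$ vertices and assign them to the successive classes of the walk so as to fill all vacancies exactly.

The edges of $D$ and of $Q$ satisfy (a). Either $x\in X_a$, or $x\in X_1$ and $1a\in E(T)$. Likewise, either $y\in X_b$, or $y\in X_t$ and $bt\in E(T)$. So the edge from $x$ to $Q$ and the edge from $Q$ to $y$ satisfy (a) too. If $Q$ is empty, the only remaining edge is $xy$, and it satisfies (a) because $x\in X_1=X_b$. Finally, all components are long, since if $|Q|<L$ then $Q$ lies in the same class as the first segment of $D$.

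\smallskip
\noindent\textbf{Case 2: $C$ has no directed segment on $K$ vertices.}
Now every segment on $K$ vertices has edges in both directions, so every segment on $2K$ vertices contains a sink of $C$. Label the vertices $x_1,\dots,x_n$ around $C$ so that $x_1x_n\in E(C)$ if $1t\in E(T)$, and $x_nx_1\in E(C)$ otherwise. For each $i\in[t-1]$, choose $m_i=n_1+\dots+n_i+d_i$ with $0\leq d_i<K$ and $x_{m_i}x_{m_i+1}\in E(C)$. Set $m_0:=0$, $m_t:=n$ and $d_0=d_t:=0$.

Put the segment $P_i:=x_{m_{i-1}+1}\dots x_{m_i}$ in $X_i$ for each $i\in[t]$. Then (a) holds and $|X_i|=n_i+d_i-d_{i-1}$. As $n$ is large, for each $i\in[t-1]$ we can choose $d_i$ sinks of $C$ in $P_i$ whose deletion splits $P_i$ into $d_i+1$ paths of at least $L$ vertices each. Move these sinks to $X_{i+1}$. Now $|X_i|=n_i$ for all $i\in[t]$, and both (a) and (b) hold.
\end{proof}

\section{Linking in cohesive digraphs}\label{sec:link}

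It remains to prove Theorem~\ref{thm:link}. Given a bijection $V(F)\to V(H)$, call an edge of $F$ \emph{faulty} if it is not mapped to an edge of $H$. We find a bijection with few faulty edges and then repair it.

\subsection{Embedding almost all edges}
As in~\cite{KM}, we sort short pieces by isomorphism type and embed each type along matchings between random sets. The use of such matchings goes back to~\cite{HT97}.

\begin{lemma}\label{lem:almost}
Let $1/n\ll\beta$. Let $H$ be an $n$-vertex digraph with $\delta(H)\geq n$ and let $F$ be an $n$-vertex linear forest. Then some bijection $V(F)\to V(H)$ has at most $\beta n$ faulty edges.
\end{lemma}

\begin{proof}
Set $k:=\lceil2/\beta\rceil$ and delete at most $n/k$ edges of $F$ so that every component has at most $k$ vertices. The components fall into at most $2^k$ isomorphism types. Partition $V(H)$ uniformly at random into sets $Y_p$, one for each vertex $p$ of each type $P$, where $|Y_p|$ is the number of components of type $P$. By Hoeffding's bound, we may fix the partition so that
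\begin{equation}\label{eq:random}
\big||Y_p\cap Z|-|Y_p||Z|/n\big|\leq n^{2/3}
\end{equation}
for every $p$ and each of the at most $3n$ sets $Z$ of the form $N^+(v)$, $N^-(v)$ or $\{v:d^+(v)\leq j\}$ with $0\leq j<n$.

Let $pp'$ be an edge of a type $P$ and let $m:=|Y_p|=|Y_{p'}|$. We claim that if $S\subseteq Y_p$ and $S'\subseteq Y_{p'}$ satisfy $e^+(S,S')=0$, then $|S|+|S'|\leq m+2n^{2/3}$. We may assume that both sets are non-empty. If $d^+(x)\geq d^+(y)$ for some $x\in S$ and $y\in S'$, then $d^+(x)+d^-(y)\geq d(y)\geq n$, so \eqref{eq:random} gives
\[
(m-|S'|)+(m-|S|)\geq d^+(x,Y_{p'})+d^-(y,Y_p)\geq m-2n^{2/3}.
\]
Otherwise some set $Z=\{v:d^+(v)\leq j\}$ contains $S$ and is disjoint from $S'$, so \eqref{eq:random} gives
\[
|S|+|S'|\leq|Y_p\cap Z|+|Y_{p'}\setminus Z|\leq m+2n^{2/3}.
\]
This proves the claim.

By K\H{o}nig's theorem, $H$ has a matching of at least $m-2n^{2/3}$ edges from $Y_p$ to $Y_{p'}$. Extend it to a bijection between these sets, and do the same for every edge of $P$. The bijections divide $\bigcup_{p\in V(P)}Y_p$ into $m$ sequences, onto which we map the $m$ components of type $P$. In total, at most $n/k+k2^k\cdot2n^{2/3}\leq\beta n$ edges of $F$ are faulty.
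\end{proof}

\subsection{Connecting and trading}
For the rest of this section, $H$ is an $\eps$-cohesive digraph on $n$ vertices, where $1/n\ll\eps<1/3$. Set
\[
\nu:=\eps^4/10,\qquad r:=\lceil1/\nu\rceil,\qquad\ell:=4r+10.
\]
In this section, the positive constants implicit in $O(\cdot)$ and $\Omega(\cdot)$ depend only on $\eps$. The degree condition implies that, for all $u,v\in V(H)$,
\begin{gather}
|N^+(v)\cap N^-(v)|\geq d(v)-n\geq\eps n,\label{eq:double}\\
|N^+(u)\cap N^+(v)|+|N^-(u)\cap N^-(v)|\geq d(u)+d(v)-2n\geq2\eps n.\label{eq:common}
\end{gather}
The proof of the next lemma combines the ideas of \cite[Lemma~2.2]{DT} and \cite[Lemma~58]{Tay}.

\begin{lemma}\label{lem:connect}
Let $P$ be an oriented path with $s$ internal vertices, where $r\leq s\leq2\ell$. For all distinct $x,y\in V(H)$, there are $\Omega(n^s)$ copies of $P$ from $x$ to $y$.
\end{lemma}

\begin{proof}
Let $S\subseteq V(H)$ with $|S|\geq\eps n$ and let $R:=\{v:d^+(v,S)\geq\nu n\}$. We first show that
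\begin{equation}\label{eq:grow}
|R|\geq\min\{n,|S|+\nu n\}.
\end{equation}
If $|S|\geq(1-\eps/2)n$, then $R=V(H)$ by \eqref{eq:double}. So suppose that $|S|<(1-\eps/2)n$ and $|R|<|S|+\nu n$, and set $A:=S\setminus R$. Each vertex of $A$ has outdegree at most $n-|S|+\nu n$, and the indegrees of the vertices in $A$ sum to at most $|R||A|+\nu n^2$. Thus
\[
(1+\eps)n|A|\leq(1+2\nu)n|A|+\nu n^2.
\]
Hence $|A|\leq2\nu n/\eps$ and $|R\setminus S|=|R|-|S|+|A|\leq3\nu n/\eps$. But then
\[
e^+(V(H)\setminus S,S)\leq|R\setminus S|n+\nu n^2\leq4\nu n^2/\eps<\eps^3n^2/2\leq\eps|S|(n-|S|),
\]
contradicting cohesiveness. This proves \eqref{eq:grow}. By symmetry it also holds with $d^-$ in place of~$d^+$.

Write $P=p_0p_1\dots p_{s+1}$. Let $S_s$ be the set of vertices joined to $y$ in the direction in which $p_s$ is joined to $p_{s+1}$. For $i=s-1,\dots,0$, let $S_i$ be the set of vertices joined to at least $\nu n$ vertices of $S_{i+1}$ in the direction in which $p_i$ is joined to $p_{i+1}$. Since $|S_s|\geq\eps n$ and $s\geq1/\nu$, repeated use of \eqref{eq:grow} gives $S_0=V(H)$. Starting from $x\in S_0$, we can thus embed $p_1,\dots,p_s$ in turn into $S_1,\dots,S_s$, avoiding $y$ and all earlier vertices, with at least $\nu n/2$ choices at each step.
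\end{proof}

A copy of $P$ from $x$ to $y$ with vertex set $W$ \emph{can trade $u$ for $v$} if $u\in W\setminus\{x,y\}$, $v\notin W$, and $(W\setminus\{u\})\cup\{v\}$ is also the vertex set of a copy of $P$ from $x$ to $y$. Every long enough path has a source and a sink or else a long directed segment, and either allows a trade. (The second construction below resembles the local absorbers in~\cite{ABKPT}.)

\begin{lemma}\label{lem:trade}
Let $P$ be an oriented path with $s$ internal vertices, where $\ell\leq s\leq2\ell$. For all distinct $x,y,u,v\in V(H)$, there are $\Omega(n^{s-1})$ copies of $P$ from $x$ to $y$ that can trade $u$ for $v$.
\end{lemma}

\begin{proof}
Write $P=p_0p_1\dots p_{s+1}$ and $P^*:=p_{r+1}\dots p_{s-r}$, so that $|P^*|\geq2r+10$. Map $p_0$ to $x$ and $p_{s+1}$ to $y$. We map one vertex of $P^*$ to $u$, and a few others to distinct vertices outside $\{x,y,u,v\}$, as follows.

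Suppose first that the internal vertices of $P^*$ include both a source and a sink. By \eqref{eq:common}, $u$ and $v$ have at least $\eps n$ common out-neighbors or at least $\eps n$ common in-neighbors. In the former case, map a fixed such source to $u$ and its two neighbors to common out-neighbors. In the latter case, use a sink and common in-neighbors. There are $\Omega(n^2)$ choices, and in each of them $v$ can take the place of $u$.

Otherwise, since sources and sinks alternate along a path, $P^*$ is a union of at most two directed segments. So it contains a segment $z_1\dots z_{r+5}$ directed from $z_1$ to $z_{r+5}$. Say that an edge $ab$ of $H$ \emph{bypasses} $w$ if $aw,wb\in E(H)$. Every vertex $w$ is bypassed by at least $\eps^2n^2$ edges. Indeed, let $w'\in N^+(w)\cap N^-(w)$. Each common out-neighbor $z$ of $w$ and $w'$ gives a bypassing edge $w'z$, and each common in-neighbor $z$ gives a bypassing edge $zw'$. No edge is counted more than twice, so the bound follows from \eqref{eq:double} and \eqref{eq:common}. Now choose edges $ab$ and $a'b'$ bypassing $u$ and $v$, respectively, in $\Omega(n^4)$ ways. Map $z_1,z_2,z_3$ to $a,u,b$ and map $z_{r+4},z_{r+5}$ to $a',b'$. In any copy of $P$ extending this map, the directed path $a\,u\,b\dots a'\,b'$ can be replaced by the directed path $a\,b\dots a'\,v\,b'$.

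In both situations, the unmapped vertices form the interiors of two or three segments of $P$, each with at least $r$ internal vertices. Applying Lemma~\ref{lem:connect} to each of these separately gives $\Omega(n^{s-1})$ maps in total. As the position of $u$ is fixed, only $O(n^{s-2})$ of them repeat a vertex or use $v$. The rest are the required copies.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:link}}
We embed a small part of $F$ at random, so that it can make all the trades that may later be needed.

\begin{proof}[Proof of Theorem~\ref{thm:link}]
Choose $\gamma$ with $\beta\ll\gamma\ll\eps$ and set $m:=\lfloor\gamma n\rfloor$. Divide every non-trivial path of $F$ into edge-disjoint segments, called \emph{cells}, each having between $\ell$ and $2\ell$ internal vertices. Thus consecutive cells share an endpoint. List the cells path by path, in order along each path. Select the first $2\ell m$ cells and split them into $m$ \emph{groups} of $2\ell$ cells.

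Let $J$ consist of the endpoints of $F$ and the endpoints of the selected cells. Let $U$ consist of $J$ and the internal vertices of the selected cells, so $|U|\leq\sqrt\gamma\,n$. Extend the given injection arbitrarily to an injection $f:J\to V(H)$.

\smallskip
\noindent\textbf{Step 1: Embedding the groups.}
A \emph{task} consists of an oriented path $Q$ with $s$ internal vertices, where $\ell\leq s\leq2\ell$, and distinct vertices $x,v_1,\dots,v_s,y$ of $H$ with no $v_i$ in $f(J)$. There are $O(n^{2\ell+2})$ tasks. Copies of the cells $P_1,\dots,P_{2\ell}$ of a group \emph{solve} this task if $H$ contains a copy $xu_1\dots u_sy$ of $Q$ such that the copy of $P_i$ can trade $u_i$ for $v_i$, for every $i\in[s]$.

Fix a task and a group, and let $N\leq4\ell^2$ be the total number of internal vertices of the cells in the group. We count the maps from these $N$ vertices to $V(H)$ which, together with $f$, give copies of $P_1,\dots,P_{2\ell}$ that solve the task. By Lemma~\ref{lem:connect} there are $\Omega(n^s)$ copies $xu_1\dots u_sy$ of $Q$. Discard the $O(n^{s-1})$ copies in which some $u_i$ equals $v_i$ or the image of an endpoint of $P_i$. For each remaining copy, apply Lemma~\ref{lem:trade} to $P_1,\dots,P_s$ and Lemma~\ref{lem:connect} to the other cells of the group, obtaining $\Omega(n^{N-s})$ maps. Each map arises at most $N^s$ times, since its image contains $u_1,\dots,u_s$. So there are at least $2cn^N$ such maps, where $c>0$ depends only on $\eps$. However the other groups have been embedded, at most $N|U|n^{N-1}\leq cn^N$ maps repeat a vertex or hit a vertex already used.

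We can therefore extend $f$ to the groups one after another, each time choosing uniformly at random among the at most $n^N$ extensions that are embeddings. Whatever the earlier choices, the current group solves any given task with probability at least $c$. By Chernoff's bound and a union bound over the tasks, we may fix an outcome in which every task is solved by at least $cm/2\geq4\beta n$ groups.

\smallskip
\noindent\textbf{Step 2: Mapping the remaining vertices.}
We have now embedded $F[U]$. Since $\delta(H-f(U))\geq(1+\eps)n-2|U|\geq n$, Lemma~\ref{lem:almost} extends $f$ to a bijection $V(F)\to V(H)$ with at most $\beta n$ faulty edges in $F-U$. An edge of $F$ with exactly one end in $U$ meets $U$ in an endpoint of $F$ or in the last vertex of the last selected cell, so there are at most $2\beta n+1$ such edges. Hence at most $4\beta n$ cells contain a faulty edge, and none of these cells is selected.

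\smallskip
\noindent\textbf{Step 3: Repairing the faults.}
Each cell $Q$ containing a faulty edge defines a task, in which $x,v_1,\dots,v_s,y$ are the images of its vertices in order. By Step~1, we can assign distinct groups to these cells so that each group solves the corresponding task. For each such $Q$, let the cells $P_1,\dots,P_s$ of its group trade $u_1,\dots,u_s$ for $v_1,\dots,v_s$, and re-embed $Q$ as $xu_1\dots u_sy$. This only permutes the images of the internal vertices of $Q,P_1,\dots,P_s$, and leaves no faulty edge in these cells. Different repairs involve different cells, so they do not interfere. The result is a bijection with no faulty edges that agrees with the given injection on the endpoints of $F$.
\end{proof}

\section{Concluding remarks}\label{sec:conc}

The simpler proof also gives a better bound on how large $n$ must be. Indeed, $\ell=O(\eps^{-4})$ and the constants in Lemmas~\ref{lem:connect} and~\ref{lem:trade} are at least $\eps^{O(\ell)}$. So $c$, $\gamma$, $\beta$ and $1/L$ can all be taken to be at least $\eps^{O(\ell^2)}$. Lemma~\ref{lem:almost} needs $n\geq\exp(O(1/\beta))$, and every other requirement on $n$ is polynomial in $1/\beta$. Thus Theorem~\ref{thm:main} holds for $n\geq\exp(\exp(O(\eta^{-9})))$, whereas the bound recorded in~\cite{D26} is triply exponential in $1/\eta$.

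Our auxiliary results are tailored to Theorem~\ref{thm:main}. Proposition~\ref{prop:partition} says less about the edges between classes than \cite[Proposition~2.1]{DT}, and Theorem~\ref{thm:link} does not recover the results of~\cite{D26,Tay} for general robust outexpanders. We also rely throughout on the linear surplus in the degree condition. The argument therefore does not decide whether $\delta(G)\geq n+1$ suffices in Theorem~\ref{thm:main}, as asked in \cite[Problem~4.1]{DT}.

\end{document}
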